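\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[plain]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\bigO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}

\title{From inversions to star colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inverting a set of vertices of an oriented graph reverses every arc spanned by this set.
The inversion diameter of a graph $G$ is the least $\ell$ such that any two orientations of $G$ are linked by at most $\ell$ inversions.
Havet, H\"orsch and Rambaud proved that this parameter is tied to the star, acyclic and oriented chromatic numbers, using earlier theorems which tie these three numbers to one another.
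We give a one-page proof of the whole equivalence that relies on no outside result.
Its main step reads a star colouring directly from the inverted sets.

A variant of this step shows that the inversion diameter is at most linear in the oriented chromatic number, which answers a question of Arana et al.

\medskip
\noindent{\bf Keywords:} inversion diameter; star colouring; acyclic colouring; oriented colouring.
\end{abstract}

\section{Introduction}

Let $X$ be a set of vertices of an oriented graph.
The {\bf inversion} of $X$, an operation studied by Belkhechine et al.~\cite{BBBP10}, reverses the arcs whose two ends lie in $X$ and leaves the other arcs unchanged.
Havet, H\"orsch and Rambaud~\cite{HHR24} associated with every graph $G$ its {\bf inversion graph} $\I(G)$.
It has one vertex for each orientation of $G$, and an edge between any two orientations that differ by one inversion.
The {\bf inversion diameter} of $G$ is $\diam(\I(G))$.

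Their main theorem compares this parameter with three chromatic numbers.
A proper colouring is {\bf acyclic} if any two colour classes induce a forest, and it is a {\bf star colouring} if they induce a disjoint union of stars.
The least numbers of colours in such colourings of $G$ are the {\bf acyclic chromatic number} $\chi_a(G)$ and the {\bf star chromatic number} $\chi_s(G)$.
A proper colouring of an oriented graph is an {\bf oriented colouring} if the arcs between any two colour classes all go the same way.
The {\bf oriented chromatic number} $\chi_o(G)$ is the least $t$ such that every orientation of $G$ has an oriented $t$-colouring.
Two graph parameters are {\bf tied} if each is bounded from above by a function of the other.

\begin{theorem}[{\cite[Theorems~1.2 and~4.1]{HHR24}}]\label{thm:tied}
The parameters $\diam(\I(\cdot))$, $\chi_s$, $\chi_a$ and $\chi_o$ are pairwise tied, and if one of them is bounded on a class of graphs, then so are the other three.
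\end{theorem}

The proof in~\cite{HHR24} bounds the inversion diameter in terms of $\chi_a$, bounds $\chi_o$ in terms of the inversion diameter, and then quotes the fact that $\chi_s$, $\chi_a$ and $\chi_o$ are tied~\cite{Gru73,RaSo94,KSZ97}.
The first of these bounds was made linear by Arana et al.~\cite{ABB26} and sharp by Wang and Yang~\cite{WY26}.
The harder direction leads from a small inversion diameter to a small star chromatic number.
Once the quoted results are unfolded, it takes three stages.
\begin{enumerate}
    \item Counting orientations bounds the chromatic number, and with it $\chi_o$~\cite{HHR24}.
    \item A second count and the theorem of Nash-Williams bound the arboricity in terms of $\chi_o$. A product of oriented colourings then gives an acyclic colouring~\cite{KSZ97}.
    \item The acyclic colouring is refined into a star colouring~\cite{Gru73}.
\end{enumerate}

In this paper, we replace these stages by a single one, made of one count and one product of colourings.
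The point is that recording which inverted sets contain each vertex already gives a colouring that tells edges apart.
This colouring need not be proper, but it can be used as it is, without first being turned into an oriented colouring.
Theorem~\ref{thm:tied} then follows from the cycle of inequalities
\begin{equation}\label{eq:cycle}
    \chi_o \leq \chi_a\,2^{\chi_a-1},\qquad
    \ell \leq \binom{\chi_o^2}{2},\qquad
    \chi_s \leq (4\ell+1)\,4^{\ell^2},\qquad
    \chi_a \leq \chi_s,
\end{equation}
where $\ell$ is the inversion diameter.
The last one is trivial, and the first two take a few lines each.
No decomposition theorem is needed, and neither are the inversion diameter of forests or the passage from acyclic to star colourings.

The ingredients have earlier sources.
The first inequality and its proof are due to Raspaud and Sopena~\cite{RaSo94}.
The second is a crude form of~\cite[Theorem~5.4]{HHR24}, and the count is that of~\cite[Theorem~3.2]{HHR24}.
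The idea of separating the edges at a vertex by a product of colourings goes back to Kostochka, Sopena and Zhu~\cite{KSZ97}.
The closest precedent for our main step is an argument of Gu\'spiel and Gutowski~\cite{GG17}, who obtain star colourings from homomorphisms of edge-coloured graphs.
Like them, we number the parents of each vertex and separate it from some of its grandparents by an auxiliary colouring.
Our contribution is to run this argument on the inverted sets themselves, along one ordering of the vertices, and to arrange the implications so that nothing else of substance remains to be proved.

The method also has a quantitative use.
It is shown in~\cite{HHR24} that $\diam(\I(G))\leq \chi_o(G)^2-1$, and Arana et al.~\cite{ABB26} asked whether a linear bound holds.
We show that it does.

\begin{theorem}\label{thm:linear}
If $G$ is a graph with $\chi_o(G)=t$, then $\diam(\I(G))\leq 3t+\bigO(\log^3 t)$.
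\end{theorem}

\paragraph*{Structure of the paper}

Section~\ref{sec:tied} contains the complete proof of Theorem~\ref{thm:tied}.
In Section~\ref{sec:better}, which is not needed for that theorem, we sharpen the second and third inequalities of~\eqref{eq:cycle}, and in particular prove Theorem~\ref{thm:linear}.
Section~\ref{sec:conclusion} discusses the gap that remains.

\paragraph*{Notation}

Graphs are finite, simple and have at least one vertex.
We write $[k]$ for $\{1,\dots,k\}$ and $G\langle U\rangle$ for the subgraph of $G$ induced by $U$.
Logarithms are binary.
When the vertices of $G$ are ordered, the {\bf parents} of a vertex $v$ are the neighbours of $v$ that precede it.
We list them as $p_1(v),p_2(v),\dots$, and $p_i(v)$ is undefined if $v$ has fewer than $i$ parents.

A bipartite graph containing no path on four vertices is a disjoint union of stars.
Hence a proper colouring is a star colouring as soon as no path on four vertices receives only two colours.

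\section{Tying the four parameters}\label{sec:tied}

In this section, we establish the inequalities of~\eqref{eq:cycle} in order and deduce Theorem~\ref{thm:tied}.
We begin with the two easy ones.

\begin{lemma}[\cite{RaSo94}]\label{lem:acyclic}
If $\chi_a(G)=k$, then $\chi_o(G)\leq k2^{k-1}$.
\end{lemma}

\begin{proof}
Fix an orientation of $G$ and an acyclic colouring $V(G)\to[k]$.
For $i<j$, consider the forest induced by the colours $i$ and $j$.
Going down from a root in each of its trees, give its vertices bits so that the ends of an edge have equal bits if and only if the edge is directed from colour $i$ to colour $j$.
Each vertex thus receives one bit for each of the $k-1$ colours other than its own.
Recolour it with its old colour together with these bits.
The new colouring is proper, and the direction of an edge is determined by the new colours of its ends, so it is an oriented colouring.
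\end{proof}

\begin{lemma}\label{lem:oriented}
If $\chi_o(G)=t$, then $\diam(\I(G))\leq\binom{t^2}{2}$.
\end{lemma}

\begin{proof}
Given two orientations of $G$, take an oriented $t$-colouring of each.
Intersecting their colour classes partitions $V(G)$ into at most $t^2$ independent sets.
For any two of these sets $S$ and $T$, the orientations agree either on all the edges between $S$ and $T$ or on none of them.
In the latter case, invert $S\cup T$, which reverses exactly these edges.
\end{proof}

We now come to the main step.

\begin{lemma}\label{lem:star}
If $\diam(\I(G))=\ell$, then $\chi_s(G)\leq(4\ell+1)4^{\ell^2}$.
\end{lemma}

\begin{proof}
For every $F\subseteq E(G)$, choose $\ell$ sets $X_1,\dots,X_\ell$, possibly empty, whose inversions reverse exactly the edges of $F$, and let $\phi_F(v)=\{j\in[\ell]\mid v\in X_j\}$.
For every edge $uv$ of $G$,
\begin{equation}\label{eq:code}
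    uv\in F \iff |\phi_F(u)\cap\phi_F(v)| \text{ is odd.}
\end{equation}

Let $U$ be a non-empty set of vertices spanning $m$ edges.
By~\eqref{eq:code}, the $2^m$ subsets $F$ of these edges give pairwise distinct restrictions of $\phi_F$ to $U$, so $2^m\leq 2^{\ell|U|}$.
Thus $G\langle U\rangle$ has a vertex of degree at most $2\ell$.
Placing such a vertex last and repeating on the others, we order $V(G)$ so that every vertex has at most $2\ell$ parents.

Following this order, choose $c(v)\in[4\ell+1]$ different from $c(p_i(v))$ and $c(p_i(p_i(v)))$ for all $i\in[2\ell]$, whenever these are defined.
Let $F_i$ be the set of all edges of the form $vp_i(v)$, and set
\[
    \psi(v)=\big(c(v),\ \phi_{F_1}(v),\ \dots,\ \phi_{F_{2\ell}}(v)\big).
\]
This colouring uses at most $(4\ell+1)2^{2\ell^2}$ colours, and it is proper because $c$ is.

Suppose that some path $wxyz$ has $\psi(w)=\psi(y)$ and $\psi(x)=\psi(z)$.
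By symmetry, we may assume that $y$ precedes $x$, say $y=p_i(x)$.
Since $xy\in F_i$ and $\phi_{F_i}(w)=\phi_{F_i}(y)$, we get $wx\in F_i$ from~\eqref{eq:code}.
As $w\neq y=p_i(x)$, this forces $x=p_i(w)$.
But then $y=p_i(p_i(w))$, so $c(w)\neq c(y)$, a contradiction.
Hence $\psi$ is a star colouring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tied}]
Every star colouring is acyclic, so $\chi_a\leq\chi_s$.
With Lemmas~\ref{lem:acyclic}, \ref{lem:oriented} and~\ref{lem:star}, this gives~\eqref{eq:cycle}.
The four right-hand sides are non-decreasing functions.
Composing them around the cycle bounds each parameter by a non-decreasing function of any other, and both assertions follow.
\end{proof}

\section{Sharper bounds}\label{sec:better}

The bound of Lemma~\ref{lem:acyclic} is attained for every $k\geq3$, as shown by Ochem~\cite{Och05}.
In this section, we improve the other two lemmas.

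\subsection{The star chromatic number}

Writing the indices of the parents in binary, as in~\cite{KSZ97,GG17}, saves most of the sets $F_i$.

\begin{proposition}\label{prop:binary}
If $\diam(\I(G))=\ell\geq1$, then $\chi_s(G)\leq(4\ell+1)2^{\ell\lceil\log(2\ell)\rceil}$.
\end{proposition}

\begin{proof}
We keep the notation of the proof of Lemma~\ref{lem:star}, and let $q=\lceil\log(2\ell)\rceil$.
Label the edges of $F_i$ with the $q$-digit binary expansion of $i-1$, and let $F'_j$ be the set of edges whose $j$-th digit is $1$.
Colour $v$ with $(c(v),\phi_{F'_1}(v),\dots,\phi_{F'_q}(v))$.
If $w$ and $y$ are neighbours of $x$ of the same colour, then $wx$ and $xy$ have the same label by~\eqref{eq:code}.
So $xy\in F_i$ still implies $wx\in F_i$, and the proof ends as before.
\end{proof}

\subsection{The oriented chromatic number}

To prove Theorem~\ref{thm:linear}, we use the following lemma.
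It combines the vertex-by-vertex construction of~\cite[Theorem~3.3]{HHR24} with the doubling of coordinates used in~\cite{WY26}.

\begin{lemma}\label{lem:independent}
Let $G$ be a graph with ordered vertices, and let $(\mathbf{x}_v)_{v\in V(G)}$ be vectors of $\mathbb{F}_2^r$.
If the vectors of the parents of each vertex are linearly independent, then $\diam(\I(G))\leq 2r$.
\end{lemma}

\begin{proof}
Given two orientations of $G$, let $\pi(uv)\in\mathbb{F}_2$ be $1$ if they differ on the edge $uv$, and $0$ otherwise.
Following the order, choose $\mathbf{y}_v\in\mathbb{F}_2^r$ such that
\[
    \mathbf{x}_u\cdot\mathbf{y}_v=\pi(uv)+\mathbf{x}_u\cdot\mathbf{x}_v+\mathbf{y}_u\cdot\mathbf{x}_v
    \qquad\text{for every parent $u$ of $v$.}
\]
This linear system has a solution because the $\mathbf{x}_u$ are independent.
The vectors $\mathbf{z}_v=(\mathbf{x}_v+\mathbf{y}_v,\mathbf{y}_v)\in\mathbb{F}_2^{2r}$ then satisfy $\mathbf{z}_u\cdot\mathbf{z}_v=\pi(uv)$ for every edge $uv$.
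For each of the $2r$ coordinates, invert the set of vertices $v$ for which this coordinate of $\mathbf{z}_v$ is $1$.
This turns one orientation into the other.
\end{proof}

The proof below splits $G$ into a part with few edges and a part in which every vertex has few parents.
The second part is treated as in Lemma~\ref{lem:star}.
For the first, we need in effect a bound of order $\sqrt{|E|}$ on the inversion diameter.
Such a bound was obtained by Bo et al.~\cite{BLLY26}, and here it comes out of the same computation.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We may assume that $G$ has an edge, so that $t\geq2$.
Let $d=\lceil4\log t\rceil$.
Delete vertices of degree at most $d$ one at a time, for as long as possible.
Let $H$ be what remains, possibly nothing, and let $n$ and $m$ be its numbers of vertices and edges.
Then $m\geq nd/2\geq 2n\log t$.
An orientation of $H$ is determined by an oriented $t$-colouring and a direction for each pair of colours, so $m\leq n\log t+t^2/2\leq m/2+t^2/2$.
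Hence $n\leq m\leq t^2$.

Order $V(G)$ by listing first the vertices of $H$, by non-increasing degree in $H$, and then the other vertices, in reverse order of deletion.
A vertex outside $H$ has at most $d$ parents.
If a vertex of $H$ has $s$ parents, then they all lie in $H$ and have degree at least $s$ there, so $s^2\leq2m$ and $s\leq 3t/2$.

For $i\in[d]$, direct every edge towards its earlier end, except the edges $vp_i(v)$ with $v\notin V(H)$, which we direct towards $v$.
Let $\psi_i$ be an oriented $t$-colouring of this orientation.
For $v\notin V(H)$ and $j\neq i$, the path $p_i(v)\,v\,p_j(v)$ is directed, so $\psi_i$ gives its ends different colours.
Now give each vertex of $H$ a colour of its own, and each other vertex $v$ the colour $(\psi_1(v),\dots,\psi_d(v))$.
This uses at most $t^2+t^d\leq2t^d$ colours, and the parents of any vertex have pairwise distinct colours.

Let $\mathcal{S}$ be the family of non-empty sets of colours that appear together on the parents of some vertex.
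Counting separately for the vertices inside and outside $H$, we get
\[
    |\mathcal{S}|\leq t^2\,2^{3t/2}+(2t^d)^d .
\]
Let $r=\lfloor\log|\mathcal{S}|\rfloor+1$, so that $r\leq 3t/2+\bigO(\log^3t)$.
Assign to the colours independent uniformly random vectors of $\mathbb{F}_2^r$.
The vectors of a given member of $\mathcal{S}$ sum to zero with probability $2^{-r}<1/|\mathcal{S}|$, so there is an assignment for which no member has sum zero.
Let $\mathbf{x}_v$ be the vector of the colour of $v$ in this assignment.
The vectors of the parents of each vertex are linearly independent, and Lemma~\ref{lem:independent} gives $\diam(\I(G))\leq2r$.
\end{proof}

\section{Conclusion and open problem}\label{sec:conclusion}

We have bounded each of the four parameters by the previous one in a cycle.
For other pairs, composing these bounds is wasteful, and one should use the direct inequalities $\ell\leq2\chi_a-2$ of~\cite{WY26} and $\chi_o\leq(2\ell+1)2^\ell$ of~\cite{HHR24}.

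Theorem~\ref{thm:linear} is optimal up to a constant factor, since $\chi_o(K_t)=t$ and $\diam(\I(K_t))=t-1$ by~\cite[Theorem~2.3]{HHR24}.
In Proposition~\ref{prop:binary}, an exponential is unavoidable.
Indeed, for $\ell\geq2$ and $n=2^\ell-1$, the graph obtained from $K_n$ by subdividing each edge once has inversion diameter at most $\ell$ by~\cite[Theorem~9.4]{HHR24}.
In a star $k$-colouring of this graph, the subdivision vertices properly colour the edges of each monochromatic clique of $K_n$ with at most $k-1$ colours.
Such a clique therefore has at most $k$ vertices, and $k\geq\sqrt{n}$ (see also~\cite{Woo05}).
This leaves a logarithmic gap in the exponent.

\begin{problem}
Is there a constant $C$ such that $\chi_s(G)\leq C^{\diam(\I(G))}$ for every graph $G$?
\end{problem}

\end{document}
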